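\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,enumerate,natbib,mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par\vspace{5pt}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Local manipulations of unanimous voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A voting rule is locally strategy-proof if no agent gains by exchanging two consecutive alternatives in his ranking. We ask on which minimally rich domains this property, together with unanimity, implies strategy-proofness. Only sufficient conditions and weaker necessary ones were known. First, we characterize these domains by a test that runs in polynomial time and does not depend on the number of agents. Second, we characterize the domains on which every unanimous and locally strategy-proof rule is dictatorial. This answers a question of Panda, Pramanik and Saxena. Their necessary condition is not sufficient, and the only exceptions are domains whose top alternatives wind several times around one cycle.
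\end{abstract}

\section{Introduction}

A voting rule is strategy-proof if no misreport ever benefits an agent. With three or more alternatives and unrestricted preferences, the only unanimous rules with this property are dictatorships \citep{G73,S75}. One may respond by restricting the preferences, or by guarding only against some misreports. \emph{Local strategy-proofness} guards against the smallest ones, which exchange two consecutively ranked alternatives. It is easier to verify than strategy-proofness, and it is the relevant requirement when agents only consider reports close to the truth.

When do the two properties coincide? \citet{C12} and \citet{S13} show that they do on many domains, and \citet{K21a} characterize the domains on which they coincide for all social choice functions. Voting rules, however, are almost always required to be unanimous, and under unanimity the equivalence holds on more domains. \citet{K21b} prove it whenever any two preferences that agree on a pair of alternatives are joined by a path of exchanges that never reverses that pair. They also show that this condition is not necessary, while connectedness of the domain is. \citet{HK23} give a related sufficient condition. As \citet{PPS25} point out, no characterization has been available.

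Our main result provides one for minimally rich domains, those in which every alternative is the top of some preference. Group the preferences into \emph{cells}, the connected sets of preferences with a common top. A cell is a \emph{dead end} if all the exchanges that leave it lead to the same new top. Some dead ends behave like the endpoints of a single-peaked domain. We call their tops \emph{leaves}, and we delete leaves one at a time until none remains. Theorem \ref{main} states that the equivalence holds if and only if the domain is connected and what remains either is a single alternative, or has no dead end and does not \emph{wind}. Winding means that the cells can be placed around a circle on which the sequence of tops repeats itself at least twice.

Next, we apply the result to dictatorship. \citet{PPS25} show that if all unanimous and locally strategy-proof rules on a domain are dictatorial, then the domain is connected and has no dead end. They prove the converse when all such rules are assumed to be tops-only, and leave the general case open. Theorem \ref{dict} shows that the converse fails exactly on the domains that wind. Such domains exist with five alternatives, but not with fewer. We also obtain a simple criterion for domains of single-peaked preferences (Corollary \ref{sp}).

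The language of vetoes comes from \citet{AB24}, who study obvious manipulations of tops-only rules. They examine the option set that an agent's own report leaves open, and show that the incentive property holds exactly when every veto is \emph{strong}, that is, exercised by every report whose top is not the vetoed alternative. In particular, they recognize a dictator as an agent who strongly vetoes everything. Local incentive constraints say little about ordinary option sets, because an outcome can be undone by a long sequence of small changes. We therefore unfold the set of alternatives into a tree and take option sets there. In the tree, every veto is strong within a cell, and a failure to veto spreads from cell to cell (Lemma \ref{veto}).

The papers of \citet{K21b} and \citet{PPS25} are the closest to ours. The necessity of connectedness and the basic rule attached to a dead end go back to them. Option sets are due to \citet{BP90}. Fundamental groups have long been used in topological social choice \citep{CH83}, and \citet{W17} applies commutation in free groups to maps defined on products of graphs, as we do in Claim 1 below.

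Section \ref{prelim} presents the model. Section \ref{secmain} states and proves the main theorem. Section \ref{applic} contains the applications, and Section \ref{final} concludes.

\section{Preliminaries}\label{prelim}

\subsection{Model}

Let $N=\{1,\ldots,n\}$, with $n\geq 2$, be the set of \emph{agents}, and let $X$ be a finite set of $m\geq 3$ \emph{alternatives}. A \emph{preference} $P$ is a linear order on $X$, and $t(P)$ is its \emph{top}. For a non-empty $Y\subseteq X$, the \emph{$Y$-top} $t_Y(P)$ is the best alternative of $Y$ according to $P$. A \emph{domain} $\D$ is a set of preferences. We assume throughout that $\D$ is \emph{minimally rich}: each alternative is the top of some preference in $\D$. A \emph{profile} is a list $\bP=(P_1,\ldots,P_n)\in\D^n$, and $\bP_{-i}$ omits agent $i$.

A \emph{rule} is a function $f:\D^n\longrightarrow X$ that is \emph{unanimous}: $f(\bP)=x$ whenever $t(P_i)=x$ for each $i\in N$. A function $f:\D^n\longrightarrow X$ is \emph{manipulable} if $f(P_i',\bP_{-i})\,P_i\,f(\bP)$ for some $i$, $\bP$ and $P_i'\in\D$, and \emph{strategy-proof} otherwise. It is \emph{dictatorial} if there is $i$ such that $f(\bP)=t(P_i)$ for each $\bP$.

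\subsection{Local manipulations}

Two preferences are \emph{adjacent} if they differ only in the order of two consecutively ranked alternatives $x$ and $y$. Passing from one to the other is a \emph{swap}, or an \emph{$xy$-swap}. Adjacency makes $\D$ a graph, and a subset of $\D$ is \emph{connected} if it induces a connected subgraph. Two profiles are adjacent if they differ by one swap of one agent.

\begin{definition}
A function $f:\D^n\longrightarrow X$ is \textbf{locally strategy-proof} if no agent can manipulate it by reporting a preference adjacent to his own. The domain satisfies \textbf{local-global equivalence} if every locally strategy-proof rule on it is strategy-proof.
\end{definition}

Adjacent preferences disagree on only one pair. Hence, local strategy-proofness says that a swap that lifts $y$ above $x$ either leaves the outcome unchanged or changes it from $x$ to $y$. In the second case the swap is \emph{active} at the given reports of the other agents. We use the following standard observation repeatedly.

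\begin{lemma}\label{square}
Let $f$ be locally strategy-proof. Consider an $xy$-swap of agent $i$ and a swap of agent $j\neq i$, with all other reports fixed.
\begin{enumerate}[(i)]
\item If $j$'s swap is not an $xy$-swap and $i$'s swap is active before it, then $i$'s swap is active after it.
\item $f$ takes at most two values on the four profiles involved.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Before $j$'s swap, the two outcomes are $x$ and $y$. Agent $j$'s swap can change at most one of them, and only into some $z\notin\{x,y\}$. If it did, $i$'s swap would afterwards change the outcome to or from $z$, which is impossible.

(ii) Suppose one of the swaps is active. If the two swaps exchange different pairs, apply (i). If they exchange the same pair, all four outcomes belong to that pair.
\end{proof}

\section{Main theorem}\label{secmain}

Let $\D$ be connected and let $Y\subseteq X$ be non-empty. A \emph{cell} of $Y$ is a maximal connected set of preferences with a common $Y$-top. Its \emph{exits} are the $Y$-tops of the preferences outside it that are adjacent to it. If $|Y|\geq2$, every cell has an exit. A cell with exactly one exit is a \emph{dead end}.

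\begin{definition}\label{leaf}
Let $a\in Y$ and $U=\{P\in\D: t_Y(P)=a\}$. Alternative $a$ is a \textbf{leaf} of $Y$, with \textbf{parent} $b\in Y\setminus\{a\}$, if
\begin{enumerate}[(L1)]
\item $U=\{P\in \D: aPb\}$,
\item $t_{Y\setminus\{a\}}(P)=b$ for each $P\in U$, and
\item both $U$ and $\D\setminus U$ are connected.
\end{enumerate}
A \textbf{core} is a set with no leaves that is obtained from $X$ by deleting leaves one at a time.
\end{definition}

Deleting a leaf changes $Y$ only. The graph $\D$ stays the same. If $a$ is a leaf, then $U$ is a dead end with exit $b$. We will see that every other dead end destroys local-global equivalence. The next example shows a second obstruction.

\begin{example}\label{ex}
\upshape Let $X=\mathbb{Z}_5$, and write preferences from best to worst. Let
\[
A=\{04123,\ 01423\},\qquad B=\{04312,\ 03412,\ 03142,\ 01342,\ 01324,\ 01234\}.
\]
Each set is a path in the order displayed. The preferences with top $0$ that are adjacent to $A$ and lie outside it are $04213$, $04132$, $01243$ and $01432$, so no member of $A$ is adjacent to a member of $B$.

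Write $P+k$ for the preference obtained by adding $k$ modulo $5$ to each entry of $P$. For $k\in\mathbb{Z}_{10}$, let $C_k=A+k$ if $k$ is even and $C_k=B+k$ if $k$ is odd. Let $\D$ be the union of these ten sets. Exchanging the first two entries of the members of $A\cup B$ gives
\[
\begin{array}{ll}
01423\mapsto 04312+1,\qquad & 04312\mapsto 01423+4,\\
01234\mapsto 04123+1, & 04123\mapsto 01234+4,\\
01342\mapsto 04231+1, & 03412\mapsto 02134+3,\\
01324\mapsto 04213+1, & 03142\mapsto 02314+3.
\end{array}
\]
Only the first two rows lead to members of $\D$. Thus, the cells of $X$ are the sets $C_k$, and $C_k$ is adjacent exactly to $C_{k-1}$ and $C_{k+1}$. The domain is connected and has no dead end.

Let $n=2$, $P_1\in C_k$ and $P_2\in C_{k'}$. Choose $t(P_1)$ if $k'-k\in\{0,\ldots,5\}$ modulo $10$, and $t(P_2)$ otherwise. Control passes from one agent to the other only at the differences $0$ and $5$, where their tops agree. Hence, this rule is locally strategy-proof. It is also anonymous and efficient. But it is manipulable: if $P_1\in C_1$ and $P_2\in C_0$ the outcome is $0$, and agent 1 obtains his top by reporting a preference in $C_6$.
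\end{example}

In the example, the tops go twice around the same cycle. Formally,

\begin{definition}\label{wind}
The set $Y$ \textbf{winds} if there are integers $\ell\geq3$ and $d\geq2$, and a position function $h:\D\longrightarrow\mathbb{Z}_{d\ell}$, such that
\begin{enumerate}[(W1)]
\item adjacent preferences have equal positions if their $Y$-tops agree, and consecutive positions otherwise, and
\item preferences whose positions are congruent modulo $\ell$ have the same $Y$-top.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
A minimally rich domain that is not connected violates local-global equivalence. If it is connected and $Y$ is any core, then it satisfies local-global equivalence if and only if either
\begin{enumerate}[(i)]
\item $|Y|=1$, or
\item $Y$ has no dead end and does not wind.
\end{enumerate}
\end{theorem}

The proof follows the deletion of leaves, so we need a notion of rule relative to $Y$. Call a swap \emph{idle} if it exchanges the $Y$-top with an alternative outside $Y$. A \emph{$Y$-rule} is a locally strategy-proof function $f:\D^n\longrightarrow X$ such that
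\begin{enumerate}[(R1)]
\item $f(\bP)=y$ whenever $t_Y(P_i)=y$ for each $i\in N$, and
\item idle swaps are never active.
\end{enumerate}
The $X$-rules are the locally strategy-proof rules. We do not assume that a $Y$-rule takes its values in $Y$, but (R2) is automatic when it does. By (R2), the conclusion of Lemma \ref{square}(i) also holds whenever $j$'s swap is idle. In the next two subsections, $\D$ is connected.

\subsection{Option sets and vetoes}

\begin{lemma}\label{core}
Assume that $|Y|\geq2$, and that $Y$ has no dead end and does not wind. Then, for each $Y$-rule $f$, there is $i\in N$ such that $f(\bP)=t_Y(P_i)$ for each $\bP\in\D^n$.
\end{lemma}

In this subsection we fix such $Y$ and $f$, and ``top'' means $Y$-top. We first unfold the rule. Let $T$ be the infinite tree whose vertices are labelled by alternatives so that a vertex labelled $x$ has exactly one neighbor labelled $y$ for each $y\neq x$, and no other neighbors. This is the universal cover of the complete graph on $X$. Let $G$ be its group of label-preserving automorphisms.

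\begin{fact}{\citep{Se80,LS77}}\label{free}
The group $G$ is free, and it acts freely and transitively on the vertices with any given label. Each $\rho\in G\setminus\{1\}$ acts as a non-trivial translation on a unique two-way infinite path of $T$, its \emph{axis}. The centralizer of each $\rho\neq1$ is infinite cyclic.
\end{fact}

Let $\tD$ be the universal covering tree of the graph $\D$, and let $\Pi$ be its group of deck transformations. We write $p$ for a vertex of $\tD$ over $P\in\D$, and call it a \emph{lift} of $P$. The lifts of a preference form one orbit of $\Pi$.

There is a function $F:\tD^n\longrightarrow T$ such that $F(\bp)$ is labelled $f(\bP)$ and adjacent profiles go to equal or adjacent vertices. To construct it, fix its value at one profile and follow the changes of outcome along walks. Any two walks with the same ends in a product of trees are related by inserting or cancelling backtracks and by interchanging consecutive moves of different agents. By Lemma \ref{square}(ii), these operations do not affect the vertex reached, so $F$ is well defined.

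Any two such functions differ by an element of $G$. Hence, for each agent $i$ there is a homomorphism $\varphi_i:\Pi\longrightarrow G$ with
\begin{equation}\label{equiv}
F(\gamma p_i,\bp_{-i})=\varphi_i(\gamma)F(\bp)\qquad\text{for each }\gamma\in\Pi\text{ and }\bp\in\tD^n.
\end{equation}
Applying \eqref{equiv} to two agents in both orders shows that the images of $\varphi_i$ and $\varphi_j$ commute when $i\neq j$.

Let $\tau(p)=F(p,\ldots,p)$. By (R1), $\tau(p)$ is labelled $t_Y(P)$. It stays fixed along a swap that preserves the top, and it moves to the neighbor labelled by the new top along any other swap.

The \emph{option set} left open by agent $i$'s report $p$ is
\[
O_i(p)=\{F(p,\bp_{-i}):\bp_{-i}\in\tD^{n-1}\}.
\]
It contains $\tau(p)$. A vertex $v\neq\tau(p)$ lies in \emph{direction $y$} from $\tau(p)$ if the path from $\tau(p)$ to $v$ first steps to the neighbor labelled $y$.

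\begin{definition}
Let $y\neq t_Y(P)$. Agent \textbf{$i$ vetoes $y$ via $p$} if no vertex of $O_i(p)$ lies in direction $y$ from $\tau(p)$.
\end{definition}

If agent $i$ vetoes every such $y$ via every $p$, then $O_i(p)=\{\tau(p)\}$ for each $p$, and the conclusion of Lemma \ref{core} holds.

We need to follow vetoes along walks, and also for coalitions. Fix a non-empty $S\subseteq N$ and the reports in $\tD$ of the agents outside $S$. Let $g(p)$ be the value of $F$ when all members of $S$ report $p$. Let $\delta(p)$ be the direction of $g(p)$ from $\tau(p)$, with $\delta(p)=*$ if $g(p)=\tau(p)$.

\begin{lemma}\label{veto}
Let $p$ and $p'$ be adjacent.
\begin{enumerate}[(i)]
\item If they have the same top, then $\delta(p')=\delta(p)$.
\item If the top changes from $a$ to $b$ and $\delta(p)\neq b$, then either $\delta(p')=a$ or $\delta(p)=\delta(p')=*$.
\end{enumerate}
\end{lemma}
\begin{proof}
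Suppose the swap lifts $y$ above $x$, and let the members of $S$ make it one at a time. Then $g$ either stays fixed or moves from a vertex labelled $x$ to its neighbor labelled $y$.

(i) If the swap is idle, $g$ stays fixed. Otherwise, neither $x$ nor $y$ is the top. So $g$ neither enters nor leaves $\tau(p)=\tau(p')$, and its direction is unchanged.

(ii) The vertex $g(p)$ lies on the side of $\tau(p)$ of the edge joining $\tau(p)$ and $\tau(p')$. If $g(p')$ lies on that side too, then $\delta(p')=a$. Otherwise $g$ crosses this edge, so $g(p)=\tau(p)$ and $g(p')=\tau(p')$.
\end{proof}

For $S=\{i\}$, part (i) says that vetoes are strong: a veto survives every change of report within a cell. Part (ii) says that a failure to veto passes to the next cell.

A walk in $\D$ is \emph{straight} if its sequence of tops, with consecutive repetitions removed, never has three consecutive terms $x,y,x$. A \emph{straight cycle} is a closed walk that changes the top and whose infinite repetition is straight.

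\begin{remark}\label{straight}
\upshape (a) Consider a lift of a straight walk whose first new top differs from the initial value of $\delta$. By Lemma \ref{veto} and induction, after each change of top $\delta$ is either $*$ or the top just abandoned. Moreover, once $\delta\neq*$, it never returns to $*$.

(b) For each $P\in\D$ and $y\in X$, there is a straight walk from $P$ whose first new top is not $y$ and that ends on a straight cycle. Indeed, every cell has at least two exits, so we can leave the first cell by an exit other than $y$ and then keep changing the top without backtracking. Some top-changing swap is eventually made twice in the same direction, and the walk between these two occurrences is a straight cycle.
\end{remark}

\begin{proof}[Proof of Lemma \ref{core}]
Any straight cycle $Z$, of length $L$ say, lifts to a walk $(z_k)_{k\in\mathbb{Z}}$ in $\tD$ with $z_{k+L}=\zeta z_k$ for some $\zeta\in\Pi$. We use this notation in both claims.

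\medskip
\noindent\textbf{Claim 1: at most one $\varphi_i$ is non-trivial.} Suppose that $\alpha=\varphi_i(\gamma)\neq1$ and $\beta=\varphi_j(\gamma')\neq1$, with $i\neq j$. These elements commute and their centralizers are cyclic, so the two centralizers coincide. Let $\rho$ generate this group. It contains the image of every $\varphi_k$, since that image commutes with $\alpha$ if $k\neq i$ and with $\beta$ if $k=i$. Write $\varphi_k(\gamma)=\rho^{e_k(\gamma)}$, and let $e=\sum_k e_k$. These are homomorphisms from $\Pi$ to $\mathbb{Z}$, and
\begin{equation}\label{deg}
\tau(\gamma p)=\rho^{e(\gamma)}\tau(p).
\end{equation}
We proceed in four steps.

\begin{enumerate}
\item[\textbf{1.}] \textbf{Every $\tau(p)$ lies on the axis of $\rho$.} By \eqref{deg}, the distance from $\tau(p)$ to the axis depends only on $P$, so it attains a maximum at some $p$. The cell of $P$ has two exits, so two neighbors of $\tau(p)$ are values of $\tau$. If the maximum were positive, one of them would be farther from the axis. Hence, the maximum is zero.

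\item[\textbf{2.}] \textbf{The homomorphism $e$ is onto.} Identify the axis with $\mathbb{Z}$ so that $\rho$ adds $\ell>0$. Vertices of $T$ at distance one or two have different labels, so $\ell\geq3$. Let $\eta(p)\in\mathbb{Z}$ be the \emph{height} of $\tau(p)$ under this identification. Then $\eta(\gamma p)=\eta(p)+\ell e(\gamma)$, and the top depends only on the height modulo $\ell$. If the image of $e$ were contained in $d\mathbb{Z}$ for some $d\geq2$, then $\eta$ modulo $d\ell$ would define a function on $\D$ satisfying (W1) and (W2). But $Y$ does not wind.

\item[\textbf{3.}] \textbf{Each $e_i$ is an integer multiple of $e$.} Take a straight cycle, which exists by Remark \ref{straight}(b). The vertices $\tau(z_k)$ lie on the axis and never backtrack. Reversing the cycle if necessary, $\eta(z_k)$ is non-decreasing in $k$ and takes every integer value, and $e(\zeta)>0$. We show that
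\begin{equation}\label{shadow}
F(\bp)=\tau(p)\quad\text{if } p_i=p,\ \ p_j=z_k \text{ for each } j\neq i,\ \text{ and } \eta(z_k)=\eta(p).
\end{equation}
This holds for $p=z_0$ and $k=0$. Changing $k$ without changing the height, one agent at a time, passes only through profiles with a common top. By (R1), it does not move $F$. The same is true of moving $p$ to a neighbor of equal height.

Now let $p'$ be a neighbor of $p$ of different height. Choose $k$ with $\eta(z_k)=\eta(p)$ and $k'\in\{k-1,k+1\}$ with $\eta(z_{k'})=\eta(p')$. The swaps from $p$ to $p'$ and from $z_k$ to $z_{k'}$ both lift the new top above the old one. When all agents make these swaps, the outcome changes exactly once, from the old top to the new one. Thus, $F$ moves from $\tau(p)$ to $\tau(p')$. Since $\tD$ is connected, \eqref{shadow} follows.

If $e(\gamma)=0$, apply \eqref{shadow} with $p=\gamma z_0$ and $k=0$. By \eqref{equiv} and \eqref{deg}, $\varphi_i(\gamma)\tau(z_0)=\tau(z_0)$, so $e_i(\gamma)=0$. Since $e$ is onto, $e_i=c_ie$ for an integer $c_i$. Moreover, $\sum_i c_i=1$.

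\item[\textbf{4.}] \textbf{Each $c_i$ is non-negative.} Keep agent $i$ at $z_0$, and let the coalition $S=N\setminus\{i\}$ walk from $z_0$ to $z_L$. Initially $\delta=*$. By \eqref{equiv}, $g(z_L)$ is the vertex of the axis at height $\eta(z_0)+(1-c_i)\ell e(\zeta)$. By Remark \ref{straight}(a), this vertex equals $\tau(z_L)$ or lies in the direction of the previous top. So its height is at most $\eta(z_L)=\eta(z_0)+\ell e(\zeta)$, which gives $c_i\geq0$.
\end{enumerate}
Non-negative integers that add up to one have a single non-zero term. This contradicts that two of the homomorphisms are non-trivial, and proves Claim 1.

\medskip
By Claim 1, we may assume that $\varphi_j$ is trivial for each $j\neq1$.

\medskip
\noindent\textbf{Claim 2: if $P$ lies on a straight cycle $Z$, then $O_1(p)=\{\tau(p)\}$ for each lift $p$ of $P$.} Say that $\bP_{-1}$ \emph{yields} if $f(Q,\bP_{-1})=t_Y(Q)$ for each $Q$ on $Z$.

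First, we find a subprofile that yields. Keep the agents other than 1 at $z_0$, and let agent 1 walk from $z_0$ to $z_L$. Since their homomorphisms are trivial, $F(z_L,z_0,\ldots,z_0)=\tau(z_L)$. So $\delta=*$ at both ends of the walk and, by Remark \ref{straight}(a), all along it.

Next, suppose that $\bP_{-1}$ yields and an adjacent subprofile does not. Then, for some $Q$ on $Z$, a swap of another agent changes the outcome from $a=t_Y(Q)$ to some $y$. The tops that precede and follow this occurrence of $a$ on $Z$ are different, so one of them is some $c\neq y$. Move agent 1 along $Z$, in the corresponding direction, to the first preference $Q'$ with top $c$. Each swap on the way is idle, does not involve $a$, or is an $ac$-swap. By Lemma \ref{square}(i), the other agent's $ay$-swap remains active. Hence, $f(Q',\bP_{-1})=a\neq c$, a contradiction.

Since $\D$ is connected, every subprofile yields. Thus, $F(p,\cdot)$ never changes its label, so it is constant and equal to $\tau(p)$. This proves Claim 2.

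\medskip
Finally, suppose that agent 1 fails to veto some $y$ via some $p$. Fix reports of the others for which $\delta(p)=y$. Let agent 1 follow a lift of the walk given by Remark \ref{straight}(b). By Remark \ref{straight}(a), $\delta\neq*$ at its end, contradicting Claim 2. Therefore, $f(\bP)=t_Y(P_1)$ for each $\bP$.
\end{proof}

\subsection{Dead ends and leaves}

We now show that both obstructions produce manipulable rules.

\begin{lemma}\label{bad}
Let $|Y|\geq2$. There is a manipulable $Y$-rule with values in $Y$ if either
\begin{enumerate}[(i)]
\item $Y$ has a dead end whose top is not a leaf, or
\item $Y$ has no dead end and winds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $C$ be such a dead end, with top $a$ and exit $b$, and let $U=\{P:t_Y(P)=a\}$. Suppose that $E\subseteq\D\setminus U$ and that every swap entering $E$ lifts $b$ above $a$. Define
\begin{equation}\label{fE}
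f^E(\bP)=\begin{cases} b&\text{if }P_1\in C\text{ and }P_2\in E,\\ t_Y(P_1)&\text{otherwise.}\end{cases}
\end{equation}
Every swap leaving $C$ lifts $b$ above $a$ and makes $b$ the $Y$-top, so $f^E$ is a $Y$-rule. There are two cases to consider.
\begin{enumerate}
\item[\textbf{1.}] \textbf{$U\neq C$, or (L2) fails.} Let $E=\{P:bPa\}$ and $P_2\in E$. Agent 1 obtains $b$ with any preference in $C$. If $U\neq C$, he obtains $a$ by reporting a preference in $U\setminus C$. Otherwise, some $P_1\in C$ ranks some $c\in Y\setminus\{a\}$ above $b$, and he obtains $c$ by reporting a preference with top $c$.
\item[\textbf{2.}] \textbf{$U=C$ and (L2) holds.} Any connected component of $\D\setminus U$ can serve as $E$. Let $P_1\in U$. If (L1) fails, choose $E$ to contain some $P_2$ with $aP_2b$. Agent 2 obtains $b$, but he can obtain $a$ by reporting a preference in $U$. If (L1) holds, then $\D\setminus U$ is not connected. Take $P_2$ in a component other than $E$. Agent 2 prefers $b$ and obtains $a$, but he can obtain $b$ by reporting a preference in $E$.
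\end{enumerate}

(ii) Let $h$ be as in Definition \ref{wind}. A cell at position $k$ has two exits, so it has neighbors at both positions $k-1$ and $k+1$. In particular, $h$ is onto. Define
\[
f(\bP)=\begin{cases}t_Y(P_1)&\text{if }h(P_2)-h(P_1)\in\{0,\ldots,\ell\},\\ t_Y(P_2)&\text{if }h(P_2)-h(P_1)\in\{\ell,\ldots,d\ell\},\end{cases}
\]
with differences taken modulo $d\ell$. By (W2), the two formulas agree where they overlap. By (W1), any two adjacent profiles are covered by the same formula. Hence, $f$ is a $Y$-rule.

Take adjacent $P_1$ and $P_2$ with $h(P_2)=h(P_1)-1$. The outcome is $t_Y(P_2)\neq t_Y(P_1)$. Agent 1 obtains $t_Y(P_1)$ by reporting a preference at position $h(P_1)-\ell$.
\end{proof}

To show that leaves are harmless, we need to know how deleted alternatives are ranked.

\begin{remark}\label{root}
\upshape If $Y$ is obtained from $X$ by deleting leaves, then each $z\notin Y$ has a \emph{root} $r(z)\in Y$ such that
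\begin{equation}\label{rooteq}
r(z)\,P\,z\qquad\text{whenever }t_Y(P)\neq r(z).
\end{equation}
This follows by induction. When a leaf $a$ with parent $b$ is deleted, assign the root $b$ to $a$ and to every alternative whose root was $a$, and keep the other roots. If $t_{Y\setminus\{a\}}(P)\neq b$, then $t_Y(P)\neq a$ by (L2) and $bPa$ by (L1). So \eqref{rooteq} is preserved.
\end{remark}

\begin{lemma}\label{prune}
Let $Y$ be obtained from $X$ by deleting leaves. Let $a$ be a leaf of $Y$, and let $Y'=Y\setminus\{a\}$.
\begin{enumerate}[(i)]
\item If some $Y'$-rule with values in $Y'$ is manipulable, then some $Y$-rule with values in $Y$ is manipulable.
\item If every $Y'$-rule has values in $Y'$ and is strategy-proof, then every $Y$-rule has values in $Y$ and is strategy-proof.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ and $U$ be as in Definition \ref{leaf}. By (L1), the $ab$-swaps are exactly the swaps between $U$ and $\D\setminus U$. Their ends outside $U$ have $Y$-top $b$.

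(i) Let $f'$ be the manipulable $Y'$-rule. Let $f=a$ on $U^n$ and $f=f'$ elsewhere. At a profile adjacent to $U^n$, all agents have $Y'$-top $b$, so $f'$ selects $b$. Hence, $f$ is a $Y$-rule.

Suppose that $f'(P_i',\bP_{-i})\,P_i\,f'(\bP)$. Then $\bP\notin U^n$, since on $U^n$ the function $f'$ selects everyone's $Y'$-top. If $(P_i',\bP_{-i})\in U^n$, replace $P_i'$ by a preference with top $b$, which does not change the value of $f'$. Now $f$ and $f'$ agree at both profiles, so $f$ is manipulable.

(ii) Let $f$ be a $Y$-rule. For a profile $\bP$, let $S(\bP)=\{i:P_i\in U\}$. By (L3), the set $\mathcal{R}_S=\{\bP:S(\bP)=S\}$ is connected for each $S\subseteq N$. By (L3) and Lemma \ref{square}(i),
\begin{equation}\label{sides}
\text{whether a given $ab$-swap is active depends only on which other agents are in $U$.}
\end{equation}
A \emph{boundary profile} is one in which each agent is at an end of an $ab$-swap. Such a profile is linked by $ab$-swaps to one in which all $Y$-tops are $b$, so its outcome is $a$ or $b$. Call $S$ \emph{winning} if the outcome is $a$ at some boundary profile in $\mathcal{R}_S$, and \emph{losing} otherwise. Then $N$ is winning, $\emptyset$ is losing, and supersets of winning coalitions are winning.

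\medskip
\noindent\textbf{Claim: if $S$ is winning, then $f=a$ on $\mathcal{R}_S$.} Let $\bP^\star\in\mathcal{R}_S$ be a boundary profile with outcome $a$. If the claim fails, then some swap within $\mathcal{R}_S$, of agent $i$ say, changes the outcome from $a$ to some $c\neq b$. Swaps within $U$ that involve $a$ are idle, so $i\notin S$. Thus, some preference outside $U$ ranks $c$ above $a$.

Every preference in $U$ ranks $a$ above $c$. This is clear if $c\in Y$. If $c\notin Y$, then \eqref{rooteq} and the preference just found give $r(c)\neq a$. Hence, $aPr(c)Pc$ for each $P\in U$.

Keep the agents outside $S$ fixed, with agent $i$ at the end of his swap where the outcome is $a$. Move the members of $S$ within $U$ to their reports in $\bP^\star$, and then let them leave $U$ one at a time by $ab$-swaps. None of these moves is an $ac$-swap. By Lemma \ref{square}(i), agent $i$'s swap remains active, so the outcome remains $a$. However, starting from $\bP^\star$, the same $ab$-swaps lead from outcome $a$ to outcome $b$. So one of them is active there and, by \eqref{sides}, also here. This contradiction proves the Claim.

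\medskip
Define $f'(\bP)=b$ if $S(\bP)$ is winning, and $f'(\bP)=f(\bP)$ otherwise. We check that $f'$ is a $Y'$-rule.
\begin{enumerate}
\item[\textbf{1.}] \textbf{Local strategy-proofness.} Consider an $ab$-swap of agent $i$ between $\mathcal{R}_{S\cup\{i\}}$ and $\mathcal{R}_S$. By \eqref{sides}, its activity under $f$ can be checked at boundary profiles. By the Claim, it is active exactly when $S\cup\{i\}$ is winning and $S$ is losing. In that case, the outcome in $\mathcal{R}_S$ is $b$. Therefore, no $ab$-swap changes $f'$. Every other swap stays within some $\mathcal{R}_S$, where $f'$ is constant or equal to $f$.

\item[\textbf{2.}] \textbf{Condition (R2).} Consider a swap of agent $i$ between his $Y'$-top and some $z\notin Y'$. If $z=a$, it is an $ab$-swap and does not change $f'$. If $z\notin Y$ and the swap lies outside $U$, it is idle for $Y$ and does not change $f'$ either.

It remains to consider a $bz$-swap within $U$, with $z\notin Y$. Some preference in $U$ then ranks $z$ above $b$, so (L2) and \eqref{rooteq} give $r(z)=a$. Hence, $bQaQz$ for each $Q\notin U$. All agents outside $U$ can therefore be moved into $U$ without making a $bz$-swap. If $i$'s swap were active under $f$, it would remain active on $U^n$, where $f$ is constant. So it changes neither $f$ nor $f'$.

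\item[\textbf{3.}] \textbf{Condition (R1).} Suppose that all agents have $Y'$-top $y$. If $y\neq b$, then no agent is in $U$ and $f'=f=y$. If $y=b$, move each agent in $U$ through $U$ and then out of it by an $ab$-swap. At the end all $Y$-tops are $b$, so $f'=b$. All preferences on the way have $Y'$-top $b$, so each swap is idle for $Y'$ or does not involve $b$. Hence, $f'=b$ at the initial profile too.
\end{enumerate}

By hypothesis, $f'$ has values in $Y'$ and is strategy-proof. Thus, $f$ has values in $Y$, and $f(\bP)=a$ exactly when $S(\bP)$ is winning. Let $\bP'=(P_i',\bP_{-i})$. We show that agent $i$ does not gain by moving from $\bP$ to $\bP'$.

Suppose first that $f(\bP)=a$. If $P_i\in U$, this is his best alternative in $Y$. Otherwise $S(\bP)\subseteq S(\bP')$, so $f(\bP')=a$.

Suppose now that $f(\bP)\neq a$. Then $f(\bP)=f'(\bP)$, which he weakly prefers to $f'(\bP')$. This settles the case $f(\bP')\neq a$. If $f(\bP')=a$, then $P_i\notin U$, since otherwise $S(\bP')\subseteq S(\bP)$ and $S(\bP)$ would be winning. Hence, he prefers $f'(\bP')=b$ to $a$, and again he does not gain.
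\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\D$ is not connected. Split it into two non-empty unions of components. Since $m\geq3$, one of them, say $E$, contains preferences with two different tops. The rule that selects $t(P_1)$ if $P_1\in E$, and $t(P_2)$ otherwise, is locally strategy-proof. If $P_1\notin E$ and $t(P_2)$ is the worst alternative of $P_1$, then agent 1 gains by a suitable report in $E$.

Now let $\D$ be connected and let $Y$ be a core.

\noindent($\Longrightarrow$) Suppose that neither (i) nor (ii) holds. Since $Y$ has no leaves, Lemma \ref{bad} gives a manipulable $Y$-rule with values in $Y$. Restoring the deleted leaves in reverse order, Lemma \ref{prune}(i) gives a manipulable $X$-rule.

\noindent($\Longleftarrow$) If $|Y|=1$, every $Y$-rule is constant by (R1). Otherwise, every $Y$-rule selects the $Y$-top of a fixed agent by Lemma \ref{core}. In both cases, every $Y$-rule has values in $Y$ and is strategy-proof. Restoring the leaves and applying Lemma \ref{prune}(ii), every $X$-rule is strategy-proof.
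\end{proof}

\section{Applications}\label{applic}

We apply the preceding results to two opposite situations. In Subsection \ref{subdict} no alternative can be deleted, and in Subsection \ref{subsp} all but one can.

\subsection{Dictatorship}\label{subdict}

Call a domain \emph{locally dictatorial} if every locally strategy-proof rule on it is dictatorial. \citet{PPS25} call a domain \emph{connected with distinct neighbours} if it is connected and $X$ has no dead end.

\begin{fact}{\citep{PPS25}}
A locally dictatorial, minimally rich domain is connected with distinct neighbours. The converse holds if every locally strategy-proof rule on the domain depends only on the agents' tops.
\end{fact}

They ask whether the last hypothesis can be dropped. The next result gives the complete answer.

\begin{theorem}\label{dict}
A minimally rich domain is locally dictatorial if and only if it is connected with distinct neighbours and $X$ does not wind.
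\end{theorem}
\begin{proof}
($\Longrightarrow$) Dictatorial rules are strategy-proof, so $\D$ is connected by Theorem \ref{main}. Suppose that $X$ has a dead end with top $a$ and exit $b$. The rule \eqref{fE}, with $Y=X$ and $E=\{P:bPa\}$, is locally strategy-proof. It can select $b$ when agent 1's top is $a$, it can select $b$ when agent 2's top is $a$, and it ignores the other agents. So it is not dictatorial, a contradiction. Finally, $X$ does not wind by Lemma \ref{bad}(ii).

\noindent($\Longleftarrow$) Apply Lemma \ref{core} with $Y=X$.
\end{proof}

The domain of Example \ref{ex} is connected with distinct neighbours and is not locally dictatorial. Corollary \ref{small} shows that such exceptions are very special, and that the example uses the fewest possible alternatives.

\begin{corollary}\label{small}
A minimally rich domain that is connected with distinct neighbours is locally dictatorial whenever one of the following holds:
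\begin{enumerate}[(i)]
\item some cell has at least three exits;
\item some alternative is the top of only one cell;
\item $m\leq4$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $X$ winds. By (W1) and (W2), each cell has at most two exits. Since $h$ is onto, each alternative is the top of cells at two different positions $k$ and $k+\ell$. So (i) and (ii) fail.

It remains to see that (iii) implies (ii). A cell with two exits contains two adjacent preferences that differ in their second and third positions. If $m=3$, there is only one such pair for each top. If $m=4$, the pairs with top $a$ are $\{abcd,acbd\}$, $\{acdb,adcb\}$ and $\{adbc,abdc\}$, and any two of them are joined by a swap of the last two positions. In both cases, each alternative is the top of only one cell.
\end{proof}

\subsection{Single-peaked domains}\label{subsp}

Let $X=\{1,\ldots,m\}$. A preference $P$ is \emph{single-peaked} if $xPy$ whenever $y<x\leq t(P)$ or $t(P)\leq x<y$. For domains of such preferences, only the pairs of consecutive alternatives matter.

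\begin{corollary}\label{sp}
A minimally rich domain of single-peaked preferences satisfies local-global equivalence if and only if, for each $k<m$, both $\{P\in\D:t(P)\leq k\}$ and $\{P\in\D:t(P)>k\}$ are connected.
\end{corollary}
\begin{proof}
Both properties imply that $\D$ is connected, the second because the sets $\{P:t(P)\leq2\}$ and $\{P:t(P)>1\}$ overlap and cover $\D$. So assume that it is.

Let $Y=\{k,\ldots,m\}$ with $k<m$. The preferences with $Y$-top $k$ are those with $t(P)\leq k$. By single-peakedness, (L1) and (L2) hold with parent $k+1$, and every cell with $Y$-top $k$ is a dead end. Hence, $k$ is a leaf of $Y$ exactly when the two sets in the statement are connected. If this is so for each $k$, then $\{m\}$ is a core and Theorem \ref{main} applies. Otherwise, take the first $k$ for which it fails, and apply Lemmas \ref{bad}(i) and \ref{prune}(i).
\end{proof}

\section{Final Remarks}\label{final}

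Table \ref{table} collects the characterizations. All of them concern unanimous rules on minimally rich domains.

\begin{table}[h]
\small\centering
\begin{tabular}{|p{4.1cm}|p{7.3cm}|c|}
\hline
Local-global equivalence & $\D$ is connected, and a core is a singleton or has no dead end and does not wind & Th. \ref{main}\\
\hline
Local dictatorship & $\D$ is connected, and $X$ has no dead end and does not wind & Th. \ref{dict}\\
\hline
Local-global equivalence (single-peaked case) & $\{P:t(P)\leq k\}$ and $\{P:t(P)>k\}$ are connected for each $k<m$ & Cor. \ref{sp}\\
\hline
\end{tabular}
\caption{\emph{Necessary and sufficient conditions.}}\label{table}
\end{table}

We close with three observations. First, the conditions do not mention $n$. Thus, each property holds for two agents if and only if it holds for any larger number. Also, since Theorem \ref{main} applies to every core, the order in which leaves are deleted does not affect the verdict.

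Second, the conditions can be checked in time polynomial in $m$ and $|\D|$. Finding cells, dead ends and leaves requires only comparisons of rankings and connectivity tests. Suppose that $|Y|\geq 2$ and $Y$ has no dead end. Any position function is then onto, so $d\ell\leq|\D|$. Fix $d$ and $\ell$. After a rotation or reflection, we may assign positions $0$ and $1$ to the ends of one top-changing swap. Once the positions of a cell and of one of its neighbors are known, all its neighbors with the same top as that one must share its position, and the others must take the position on the opposite side. So there is at most one candidate for $h$, and it remains to check (W1) and (W2).

Finally, the proofs use that rules are deterministic and that the domain is minimally rich. We do not characterize local-global equivalence for unanimous random rules, or for domains in which some alternative is never a top.

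\end{document}
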